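\documentclass[aps,prb]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Proof of spin and chiral replica symmetry breaking in magnetic fields for a three-dimensional Heisenberg spin glass with weak power-law anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional $\pm J$ Heisenberg spin glass in a uniform magnetic field, with an arbitrarily weak random anisotropy whose variance decays as $r^{-\alpha}$, $3<\alpha<6$, beyond a fixed range. In a field the model has no global symmetry. We prove that replica symmetry is broken at positive temperature: the chiral, longitudinal and transverse overlaps all keep a nonzero thermal variance in the thermodynamic limit. The result is uniform on any bounded interval of fields. The range must be large, except for $\alpha$ close to $3$, where it is unrestricted. The three variances vanish at high temperature, and they always vanish together. The strictly nearest-neighbor model is not covered.
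\end{abstract}
\maketitle

\section{Introduction}

Most spin-glass (SG) materials are Heisenberg magnets with a weak random anisotropy. In a magnetic field such a system has no global symmetry, so a glass transition can only be one of replica symmetry breaking (RSB). Mean-field theory predicts this transition.\cite{KS} The chirality scenario\cite{Kaw} holds that it is driven by the scalar chirality, to which the anisotropy couples the spin.

Imagawa and Kawamura\cite{IK} simulated the three-dimensional (3D) nearest-neighbor model on lattices of up to $20^3$ sites. They reported an in-field RSB transition occurring simultaneously in the chirality and in the spin. Later numerical work has not settled either claim. In zero field, distinct spin and chiral ordering temperatures were reported for weak anisotropy,\cite{MP} and a common one for strong anisotropy.\cite{BJ} In a field, simulations have been read as excluding a transition in the 3D Ising SG,\cite{YK} and in diluted power-law Heisenberg chains outside their mean-field regime.\cite{VMS}

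The closest rigorous work is that of Franz, Parisi and Ricci-Tersenghi.\cite{FPR} They prove RSB at low temperature for one-dimensional and hierarchical \emph{Ising} models with Gaussian couplings of variance $r^{-\rho}$, $1<\rho<2$, in a centered Gaussian \emph{random} field. A uniform field is explicitly outside their assumptions. So are $\pm J$ exchange and continuous spins. The last point is substantial. Their proof starts from the flips of pairs of Ising spins, which have probability of order $T$. Heisenberg spins have spin-wave fluctuations of the same order, and these need not cause any instability.

Here we prove the in-field transition, in both spin and chirality, for the Hamiltonian of Ref.~\onlinecite{IK} supplemented by an arbitrarily weak anisotropy with a power-law tail. The lattice is three-dimensional, the field is uniform, and the energy is extensive without any rescaling by the volume. To our knowledge this is the first proof of RSB in a field for an anisotropic Heisenberg SG in finite dimension.

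Section II defines the model and outlines the method, and Sec.~III defines the order parameters. The main theorem is stated and proved in Sec.~IV. Section V treats high temperatures and the phase diagram. Section VI discusses what remains open.

\section{The model and the method}

Unit vectors $\vec S_i\in\mathbb R^3$ occupy the $N=L^3$ sites of a periodic cubic lattice $\Lambda$. The Hamiltonian is
\begin{equation}
{\cal H}=-\sum_{\langle ij\rangle}\vec S_i\cdot({\sf J}_{ij}+\delta\,G_{ij})\vec S_j
-\sum_{i<j}\sqrt{v_{ij}}\;\vec S_i\cdot A_{ij}\vec S_j-H\sum_iS_{iz},
\qquad v_{ij}=\frac{\epsilon^2R^{\alpha-3}}{(R+|i-j|)^{\alpha}} .
\label{ham}
\end{equation}
The ${\sf J}_{ij}$ are independent, identically distributed symmetric $3\times3$ matrices of norm at most $2$. This includes the $\pm1$ exchange plus uniformly distributed anisotropy of Ref.~\onlinecite{IK}. The matrices $G_{ij}$ and $A_{ij}$ have independent standard Gaussian entries, so they contain both pseudo-dipolar and Dzyaloshinskii--Moriya parts. We take $3<\alpha<6$ and $R\ge1$. Then $\sum_jv_{ij}\le C_\alpha\epsilon^2$ for every $R$, so the added anisotropy is weak when $\delta$ and $\epsilon$ are small.

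We write $\beta=1/T$, $\av\cdot$ for the thermal average, $\av{f;g}$ for the thermal covariance and $[\cdot]$ for the disorder average. Constants $c_\alpha,C_\alpha$ depend only on $\alpha$. Unless stated otherwise, $c$ and $C$ may also depend on $\delta$, $\epsilon$ and a bound $H_0$ on $|H|$, but not on $T$, $R$ or $L$.

The method is a comparison of Gaussian models in which the disorder-averaged law of a single replica is held fixed. Suppose that the overlap of the whole sample does not fluctuate. We replace the long-range couplings, scale by scale, by random fields that reproduce the overlap. We add weak hierarchical fields as a probe, and show that the overlap hardly responds to them. On the other hand, the anisotropy creates two-level systems, which force a response. This is a contradiction.

Four ideas come from Ref.~\onlinecite{FPR}: conditional log-concavity of the disorder, concavity in the coupling variances, locking of overlaps across scales, and bounding a flip probability by strengthening a coupling. We prove the forms of them that we need. The probe is the cascade field of Ruelle and Guerra.\cite{Ruelle,Guerra,Pan} That such a field ties the overlap to the level of the cascade is related to Ref.~\onlinecite{EK}, and our estimate for it is of the type used in stochastic localization.\cite{Eldan} Two-level systems in the Heisenberg SG were observed numerically in Ref.~\onlinecite{TLS}.

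\section{Physical quantities}

\subsection{Chirality-related quantities}

The local chirality is $\chi_{i\mu}=\vec S_{i+\vec e_\mu}\cdot(\vec S_i\times\vec S_{i-\vec e_\mu})$. For two replicas $1,2$ with the same disorder, put
\[
q_\chi=\frac1{3N}\sum_{i,\mu}\chi^1_{i\mu}\chi^2_{i\mu},\qquad X_\chi=[\av{q_\chi^2}-\av{q_\chi}^2].
\]

\subsection{Spin-related quantities}

Define $X_{\rm L}$ and $X_{\rm T}$ in the same way from
\[
q_{\rm L}=\frac1N\sum_iS^1_{iz}S^2_{iz},\qquad q_{\rm T}=\frac1N\sum_i(S^1_{ix}S^2_{ix}+S^1_{iy}S^2_{iy}).
\]
Each $X$ measures fluctuations inside a sample. It is a lower bound on the corresponding order parameter $[\av{(q-[\av q])^2}]$ of Ref.~\onlinecite{IK}. In a field, RSB means that $X$ does not tend to zero.

Let $f=(f_1,\dots,f_n)$ be observables bounded by $1$, with thermal covariance matrix ${\sf C}$. The thermal variance of $f^1\cdot f^2$ is $\tr{\sf C}^2+2\av f\cdot{\sf C}\av f$. Hence
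\begin{equation}
n^{-2}\tr{\sf C}^2\le\Var_{\rm th}(f^1\cdot f^2/n)\le3n^{-1}(\tr{\sf C}^2)^{1/2}.
\label{varC}
\end{equation}

\section{Rigorous results}

\begin{theorem}\label{main}
Let $3<\alpha<6$, $\delta>0$, $0<\epsilon\le c_\alpha\delta$ and $H_0>0$. There is $T_0>0$, independent of $R$, with the following property. If $0<T\le T_0$, $|H|\le H_0$ and
\begin{equation}
L_0:=R\,T^{-2/(3\alpha-9)}\ \ge\ T^{-25},
\label{range}
\end{equation}
then $X_{\rm L}\ge T^{18}$ for all $L\ge L_0$, and
\[
\liminf_{L\to\infty}X_\chi>0,\qquad\liminf_{L\to\infty}X_{\rm T}>0 .
\]
\end{theorem}

Condition (\ref{range}) holds for every $\alpha$ when $R\ge T^{-25}$. For $\alpha\le3.02$ it holds for all $R\ge1$ and $T\le1$. The exponents are not optimized.

We use Pr\'ekopa's theorem:\cite{Prekopa} integrating a log-concave function over some of its variables gives a log-concave function of the others. In Secs.~IV\,A--D the set of configurations is finite.

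\subsection{Comparison at fixed one-replica law}

Let $U$ be a random vector with a log-concave law, indexed by a finite set. Let $g$ be an independent centered Gaussian vector with covariance $K$. Fix a strictly positive probability $\pi$ on the set, and put
\[
W(K)=\min_\phi\Big\{\E\log\sum_xe^{U_x+g_x+\phi_x}-\pi(\phi)\Big\}.
\]
The function in braces is strictly convex and coercive in $\phi$ modulo constants. At its minimizer, the averaged Gibbs measure equals $\pi$.

\begin{lemma}\label{conc}
$W$ is concave in $K$.
\end{lemma}

\begin{proof}
Move $K$ along a segment with velocity $A$. The minimizer is smooth by the implicit function theorem. Let $\E$ include the average over replicas $x^1,x^2,\dots$, and write $A_{12}=A(x^1,x^2)$. Gaussian integration by parts gives $2\dot W=\E A_{11}-\E A_{12}$. The first term is constant, so we must show that $\E A_{12}$ increases.

For a symmetric or antisymmetric kernel $B$, write
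\[
B_{12}=\av B+b_1\pm b_2+\hat B_{12},\qquad b_1=\av{B(x^1,\cdot)}-\av B .
\]
The part $\hat B$ has zero thermal mean in each argument. Put $\psi(x)=\dot\phi_x+A(x,x)/2$. Let $k$ be the one-replica part of $B=A-\psi_1-\psi_2$, and note that $\hat B=\hat A$. For a function $f$ of $n$ replicas, integration by parts gives
\[
\frac{d}{dt}\E f=\E f\Big\{\sum_{l<l'\le n}A_{ll'}-n\sum_{l\le n}A_{l,n+1}+\tfrac{n(n+1)}2A_{n+1,n+2}+\sum_{l\le n}\psi_l-n\psi_{n+1}\Big\}.
\]
For $n=1$, the constancy of $\pi$ gives $\E(k_1|x^1)=0$. For $n=2$ the braces average to $\hat A_{12}-k_1-k_2$. Therefore
\begin{equation}
\frac d{dt}\E A_{12}=\E\hat A_{12}^2-2\E k_1^2 .
\label{second}
\end{equation}

Put $V=U+g+\phi$. For fixed $x,y$ and any function $\theta$, Pr\'ekopa's theorem shows that
$t\mapsto\log\E\{e^{V_x+V_y}(\sum_ze^{V_z+t\theta_z})^{-2}\}$ is concave. Its second derivative at $0$ gives
\begin{equation}
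\Var(\av\theta\,|\,x^1,x^2)\le\tfrac12\E(\Var_{\rm th}\theta\,|\,x^1,x^2).
\label{pair}
\end{equation}

On deterministic antisymmetric kernels, the map $m\mapsto\E(\hat m_{12}|x^1,x^2)$ is self-adjoint, with quadratic form $\E\hat m^2$. Its null space consists of the differences $u(x)-u(y)$. These are orthogonal to $\E(k_1-k_2|x^1,x^2)$, because $\E(k_1|x^1)=0$. So we can choose $m$ with
\[
\E(\hat m_{12}|x^1,x^2)=\E(k_1-k_2|x^1,x^2).
\]
Let $w$ be the one-replica part of $m$. Then
\[
\E\hat m^2=2\E k_1w_1,\qquad \E m^2=2\E w_1^2+\E\hat m^2 .
\]

Apply (\ref{pair}) to $\theta=(B+m)(x^1,\cdot)-(B+m)(x^2,\cdot)$ and average over $x^1,x^2$. Here $\av\theta=(k+w)_1-(k+w)_2$, whose conditional mean is $m_{12}$. The left side becomes
$2\E(k_1+w_1)^2-\E m^2=2\E k_1^2+\E\hat m^2$. The right side becomes $\E\hat A^2+\E\hat m^2$. Thus (\ref{second}) is nonnegative.
\end{proof}

We need a hierarchical version. Let $\sigma$ denote a spin configuration. Fix an integer $r$ and put $x_j=j/r$. A \emph{kernel} now means
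\[
K(\sigma,\sigma',\ell)=\sum_{j\le\ell}K_j(\sigma,\sigma'),\qquad0\le\ell<r,
\]
with each $K_j$ positive semidefinite. We say that $K$ \emph{contains} $K'$ if $K-K'$ is a kernel. Take independent Gaussian vectors $g_j$ with covariances $K_j$, called the variables of level $j$. Define
\[
\Phi_{r-1}=\log\sum_\sigma e^{\phi(\sigma)+\sum_jg_j(\sigma)},\qquad
\Phi_{j-1}=x_j^{-1}\log\E_{g_j}e^{x_j\Phi_j},\qquad
W(K)=\min_\phi\{\E\Phi_0-\pi(\phi)\}.
\]
Each $\Phi_j$ is jointly convex in $\phi$ and the Gaussian variables.

This $W$ is also concave. To see this, take a tree of depth $r-1$ with $M$ children per vertex. Give the children at depth $j$ the weights $t_1^{-1/x_j},\dots,t_M^{-1/x_j}$ in random order, where the $t_a$ are the first arrival times of a unit Poisson process, independently for each parent. The variables $y_a=\log t_a$, so reordered, have a density proportional to $\exp(\sum y_a-\max e^{y_a})$, which is log-concave. Attach independent copies of $g_j$ to the vertices at depth $j$. Lemma~\ref{conc} applies to pairs ($\sigma$, leaf), with law $\pi\otimes$uniform. By symmetry the minimizer depends only on $\sigma$. As $M\to\infty$, the free energy increases to $\E\Phi_0$ plus a constant, by the cascade formula (Ref.~\onlinecite{Pan}, Theorem 2.9). It is convex and uniformly coercive in $\phi$ modulo constants, so the minima converge too.

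At the minimizing $\phi$, give $(g_0,\dots,g_{r-1},\sigma)$ the density
\begin{equation}
\exp\Big\{\phi(\sigma)+\sum_jg_j(\sigma)-\frac1r\sum_j\Phi_j\Big\}
\label{dens}
\end{equation}
relative to the Gaussian law times counting measure. Let ${\cal F}_j$ be generated by the levels up to $j$. Given ${\cal F}_{j-1}$, level $j$ is tilted by $e^{x_j(\Phi_j-\Phi_{j-1})}$, and $\sigma$ is finally drawn from the Gibbs measure.

To sample two replicas, draw $\ell$ uniformly. The replicas share the levels up to $\ell$ and are conditionally independent afterwards. Write $\E_K$, or simply $\E$, for this law. \emph{For every $K$, the pair $(\sigma^1,\ell)$ has law $\pi\otimes$uniform.} Integration by parts\cite{Guerra} gives the derivative of $W$ in a direction $A$:
\begin{equation}
\tfrac12\E_KA(\sigma^1,\sigma^1,r-1)-\tfrac12\E_KA(\sigma^1,\sigma^2,\ell).
\label{deriv}
\end{equation}
If $A$ is a kernel, this lies between $0$ and its first term. Concavity now reads
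\begin{equation}
(\E_{K'}-\E_K)(K'-K)(\sigma^1,\sigma^2,\ell)\ge0 .
\label{mono}
\end{equation}

\subsection{Overlap of a box}

Put $s_i=S_{iz}$. For a box $B$ of $n$ sites, let $s=(s_i)_{i\in B}$ and $q_B=s^1\cdot s^2/n$. Define
\[
M_j=\E(s|{\cal F}_j),\qquad M_r=s,\qquad{\sf C}_j=\Cov(s|{\cal F}_j),\qquad
\eta_j=\E\|{\sf C}_j\|/n,\qquad Q_j=\E|M_j|^2/n,
\]
where $\|\cdot\|$ is the operator norm. We measure the response of the overlap to the level by
\begin{equation}
\Gamma_B=\Cov(q_B,x_\ell)=\frac12\sum_{j=1}^{r-1}x_j(1-x_j)(Q_j-Q_{j-1})\ge0 .
\label{Gamma}
\end{equation}
For any partition of $\Lambda$, $\Gamma:=\Gamma_\Lambda$ is the volume-weighted average of the $\Gamma_B$.

Differentiating the recursion shows that the Hessian of $\Phi_j$ with respect to a field coupled to $s$ is
\begin{equation}
{\sf D}_j=\sum_{k>j}x_k\,\E\{(M_k-M_{k-1})(M_k-M_{k-1})^{\sf T}|{\cal F}_j\},\qquad
x_{j+1}{\sf C}_j\preceq{\sf D}_j\preceq{\sf C}_j\preceq n .
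\label{hess}
\end{equation}

A \emph{probe} of strength $h$ is the kernel $hNx_\ell q_\Lambda$. It consists of independent site fields of variance $h/r$ at each level $j\ge1$. We take $r\ge hN$, and divisible by the finitely many integers required below.

\begin{lemma}\label{loc}
If $K$ contains a probe of strength $h$, then $\avg_j\eta_j\le3(nh)^{-1/3}$.
\end{lemma}

\begin{proof}
Let $z$ be the probe field on $B$ at level $j+1$, and let $t=h/r$. Integration by parts under the tilted law gives
\[
\Cov(z,M_{j+1}|{\cal F}_j)=t{\sf D}_j,\qquad\Cov(z|{\cal F}_j)=t+t^2x_{j+1}{\sf D}_j\preceq2t .
\]
By Cauchy--Schwarz, $\Cov(M_{j+1}|{\cal F}_j)\succeq t{\sf D}_j^2/2$. For $j=r-1$ this follows directly from $tn\le1$. Take traces and sum over $j$. Since $\sum_j\E|M_{j+1}-M_j|^2\le n$, we obtain $\avg_jx_{j+1}^2\eta_j^2\le2/(nh)$. Separating the levels with $x_{j+1}\le a$ gives $\avg_j\eta_j\le a+2(anh)^{-1/2}$. Choose $a=(nh)^{-1/3}$.
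\end{proof}

A \emph{lock} for $B$ is a finite family of functions $a_b(\sigma)\ge0$ and levels $j_b$. It defines
\[
\tilde q_B=\sum_{b:\,j_b\le\ell}a_b(\sigma^1)a_b(\sigma^2),\qquad
p_B=\sum_{b:\,j_b\le\ell}a_b(\sigma^1)^2,\qquad
{\cal E}_B=\E(q_B^2-2q_B\tilde q_B+p_B^2).
\]
The product $q_B\tilde q_B$ is a kernel. We call ${\cal E}_B$ the error of the lock. By replica exchange and the inequality $2aa'\le a^2+a'^2$, we have $\E\tilde q_B(p_B-\tilde q_B)\ge0$. Hence
\begin{equation}
{\cal E}_B=\E(q_B-\tilde q_B)^2+\E(p_B^2-\tilde q_B^2)\ge\tfrac12\E(q_B-p_B)^2 .
\label{err}
\end{equation}

\begin{lemma}\label{lock}
Suppose that $\avg_j\eta_j\le\eta\le1$.

(a) There is a lock with a single function $a\le1$, at level $0$, such that ${\cal E}_B\le C(\Gamma_B+\eta^{1/2})$.

(b) There is a lock with ${\cal E}_B\le C\eta^{1/5}$ and $\pi(\sum_ba_b^2)\le C$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|_2$ for the $L^2$ norm. Conditioning on the earlier level gives
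\begin{equation}
\|M_i\cdot(M_j-M_i)/n\|_2^2\le\eta_i\quad(i\le j\le r),\qquad
\|q_B-|M_\ell|^2/n\|_2^2\le2\eta .
\label{orth}
\end{equation}
Divide the levels into $m$ equal consecutive bands $I_0,\dots,I_{m-1}$. Let $\bar\eta_b$ be the average of $\eta_j$ over $I_b$, and put
\[
Y_b=\avg_{j\in I_b}|M_j|^2/n,\qquad Z_b=\avg_{j\in I_b}s\cdot M_j/n,\qquad P_b(\sigma)=\E(Z_b|\sigma).
\]
By (\ref{orth}), $\|Y_b-Z_b\|_2^2\le\bar\eta_b$.

Now fix $\sigma$. In (\ref{dens}), add the field $t\,s(\sigma)/n$ to the argument of each $\Phi_j$ with $j\in I_b$. The integral over the Gaussian variables is log-concave in $t$. Its second logarithmic derivative and (\ref{hess}) give $\E\Var(Z_b|\sigma)\le m\bar\eta_b$. Thus
\begin{equation}
\|Y_b-P_b\|_2\le2(m\bar\eta_b)^{1/2}.
\label{YP}
\end{equation}

(a) Take $m=1$ and $a^2=\max(P_0,0)$. By (\ref{Gamma}), $\avg_{i,j}|Q_i-Q_j|=4\Gamma_B$. So (\ref{orth}) and (\ref{YP}) give $\E|q_B-a(\sigma^1)^2|\le4\Gamma_B+C\eta^{1/2}$. The same holds for $\sigma^2$. Since $\tilde q_B$ lies between $a(\sigma^1)^2$ and $a(\sigma^2)^2$, and all these quantities are bounded by $1$, the claim follows.

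(b) Put $Y_{-1}=P_{-1}=0$. For $b\le m-2$, take $a_b^2=(P_b-P_{b-1})_+$, and let $j_b$ be the first level of $I_{b+1}$. By (\ref{orth}), $\|(Y_b-Y_{b-1})_-\|_2\le2\bar\eta_{b-1}^{1/2}$. Therefore
\[
\Xi=2\sum_b|Y_b-P_b|+\sum_b(Y_b-Y_{b-1})_-\qquad\text{satisfies}\qquad\|\Xi\|_2\le6m^{3/2}\eta^{1/2}.
\]
If $\ell\in I_b$, the two replicas share $Y_0,\dots,Y_{b-1}$. Comparing each $a_c^2$ with $(Y_c-Y_{c-1})_+$ shows that both $p_B$ and $\tilde q_B$ lie within $\Xi^1+\Xi^2$ of $Y_{b-1}$. Also $Q_j$ is increasing and bounded by $1$, so (\ref{orth}) gives
\[
\E|q_B-Y_{b-1}|\le2/m+C\eta^{1/2}.
\]
Choose $m=\lceil\eta^{-1/5}\rceil$, so that $\|\Xi\|_2\le C\eta^{1/5}$, and use the equality in (\ref{err}). Finally, $\sum_ba_b^2\le1+\Xi$.
\end{proof}

\subsection{Exchange of couplings for fields}

Consider a partition of $\Lambda$ into boxes of at least $n$ sites. Its \emph{block coupling} of strength $\lambda$ is the level-$0$ kernel
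\[
K^{\rm bl}=\lambda\sum_B|B|^{-1}\sum_{i\ne j\in B}s^1_is^1_js^2_is^2_j .
\]
It corresponds to independent Gaussian $zz$ couplings of variance $2\lambda/|B|$ inside each box.

\begin{lemma}\label{step}
Let $K$ contain $K^{\rm bl}$. Give each box a lock, and let ${\cal E}$ be the volume-weighted average error. Put
\[
K'=K-K^{\rm bl}+2\lambda\sum_B|B|\,q_B\tilde q_B+hNx_\ell q_\Lambda .
\]
Then $\Gamma(K')\le\Gamma(K)+C\{({\cal E}+1/n)^{1/2}+h/\lambda\}$.
\end{lemma}

\begin{proof}
Let a bar denote the volume-weighted average over boxes. Let ${\cal E}'$ be the error of the same locks under $K'$. Put $y=({\cal E}+1/n)^{1/2}$ and $y'={\cal E}'^{1/2}$. Functions of $(\sigma^1,\ell)$, such as $p_B^2$ and $x_\ell p_B$, have the same mean under $K$ and $K'$. Hence (\ref{mono}) and (\ref{err}) give
\[
y'^2\le y^2+\frac h\lambda(\E_{K'}-\E_K)\,x_\ell\,\overline{(q_B-p_B)}\le y^2+\sqrt2\,\frac h\lambda(y+y').
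\]
The term $1/n$ accounts for the missing diagonal $i=j$ in $K^{\rm bl}$. Thus $y'\le y+\sqrt2h/\lambda$. For the same reason,
\[
\Gamma(K')-\Gamma(K)=(\E_{K'}-\E_K)(x_\ell-\E x_\ell)\overline{(q_B-p_B)}\le\sqrt2(y+y').\qedhere
\]
\end{proof}

The coefficient of $\Gamma(K)$ is exactly $1$. This is what allows an unbounded number of scales.

\subsection{Response to a strong probe}

Let $u_i$ be the sign of $s_i$.

\begin{lemma}\label{decode}
If $K$ contains a probe of strength $h$, then for every set $I$ of sites,
\[
\sum_{i\in I}\PP(u_i^1\ne u_i^2)\le12N\Gamma+14\sum_{i\in I}\vartheta_i,\qquad
\vartheta_i=\pi(|s_i|<5/6)+e^{-h/216}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be the sum of the probe fields at site $i$ over the levels with $1/3<x_j\le2/3$. Its Gaussian variance is $h/3$. Fix $\sigma$ with $s_i\ge5/6$. The derivative of the exponent in (\ref{dens}) with respect to any one of these fields is
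\[
s_i-\frac1r\sum_{k\ge j}M_{k,i}\ge\frac56-(1-x_j)\ge\frac16 .
\]
Integration by parts gives $\E(Ze^{-tZ}|\sigma)\ge(h/3)(1/6-t)\E(e^{-tZ}|\sigma)$. Integrating over $0\le t\le1/6$ yields $\PP(Z\le0|\sigma)\le e^{-h/216}$. The case $s_i\le-5/6$ is symmetric. So the event $\{s_i\operatorname{sign}Z<5/6\}$ has probability at most $\vartheta_i$.

Put $k=2r/3$, so that $Z$ is ${\cal F}_k$-measurable. Outside a set of probability $6\vartheta_i$, the conditional probability of that event given ${\cal F}_k$ is at most $1/6$. Then $M_{k,i}\operatorname{sign}Z\ge25/36-1/6>1/2$. Hence $\PP(u_iM_{k,i}<1/2)\le7\vartheta_i$, and
\[
\PP(u_i^1\ne u_i^2)\le14\vartheta_i+\E(M^1_{k,i}-M^2_{k,i})^2
=14\vartheta_i+2\sum_{j=1}^kx_j\E(M_{j,i}-M_{j-1,i})^2 .
\]
Sum over $i$, and use $1-x_j\ge1/3$ in (\ref{Gamma}).
\end{proof}

\subsection{Two-level systems}

We return to the model (\ref{ham}), with $T$ small. Choose $\lfloor L/4\rfloor L^2$ disjoint straight chains of four sites, labeled $1,2,3,4$ within each chain. Put $\Delta=C_\alpha\epsilon\sqrt{\log\beta}$, with $C_\alpha$ large. Call $g=G^{zz}_{23}$ the \emph{central coupling} of the chain. A chain is \emph{selected} if
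\begin{itemize}
\item $\delta G^{zz}_{12}$ and $\delta G^{zz}_{34}$ lie in $[6\Delta,6\Delta+1]$, and
\item all other entries of $G$ on bonds touching the chain, except $g$, have modulus at most $1$.
\end{itemize}
Selection does not depend on any central coupling. For a chain $e$, put $b_e=u_2u_3$.

\begin{lemma}\label{tls}
Given that a chain is selected, the following holds with joint disorder and thermal probability at least $1-T^2$: all four spins satisfy $|s_a|\ge5/6$, and $b_e=\operatorname{sign}g$ whenever $\delta|g|>\Delta$.
\end{lemma}

\begin{proof}
The difficulty is that the long-range field on a spin is not bounded. Let $\av\cdot_0$ be the Gibbs average with the chain removed. For $y=(y_1,\dots,y_4)\in\mathbb R^{12}$, define
\[
f(y)=T\log\Big\langle\exp\Big(\beta\sum_{a=1}^4\sum_{j\notin e}\sqrt{v_{aj}}\;y_a\cdot A_{aj}\vec S_j\Big)\Big\rangle_0 .
\]
Condition on all disorder except these $A_{aj}$. For unit vectors $y_a$, the law of $A_{aj}^{\sf T}y_a$ does not depend on $y_a$. Thus the mean of $f(y)$ is constant on $(S^2)^4$. Moreover, $f(y)$ is a $C_\alpha\epsilon$-Lipschitz function of standard Gaussians. Gaussian concentration bounds the probability of a deviation $t$ by $2e^{-c_\alpha t^2/\epsilon^2}$.

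At the vertices of $[-2,2]^{12}$ we have $\E e^{\beta f}\le e^{C\beta^2}$. So $f\le C\beta$ at all vertices, except with probability $Ce^{-\beta^2}$. Since $f$ is convex and $f(0)=0$, it is then $C\beta$-Lipschitz on $[-1,1]^{12}$. Take a net of $(S^2)^4$ with mesh $T^2$ and $C\beta^{16}$ points. A union bound shows that $f$ oscillates by at most $\Delta/4$, except with probability $T^3$.

The tail couplings inside the chain contribute an oscillation of at most $\Delta/8$, again except with probability $T^3$. All other terms touching the chain are bounded by a constant, apart from
\[
E=\delta(G^{zz}_{12}s_1s_2+gs_2s_3+G^{zz}_{34}s_3s_4).
\]
The Gibbs density of the four spins is therefore proportional to $e^{\beta(E+E_1)}$, where $E_1$ oscillates by at most $\Delta/2$.

Let $E_*=\max E$. All three terms of $E$ can be maximized at once. The set $\{E\ge E_*-1\}$ has normalized volume at least $(4+4E_*)^{-4}$. Hence $\{E<E_*-\Delta\}$ has Gibbs probability at most $(4+4E_*)^4e^{\beta-\beta\Delta/2}$, whose average is at most $T^3$. On the complementary event, each term of $E$ is within $\Delta$ of its maximum. This implies both assertions.
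\end{proof}

For each selected chain, put $g'_e=g$ if $\delta|g|>\Delta$. Otherwise draw $g'_e$ independently from the Gaussian law conditioned on $\delta|g'_e|\le\Delta$. The $g'_e$ are independent standard Gaussians. Both the selection probability and $\E(|g|;\delta|g|>\Delta)$ are at least $cT^{C_\alpha\epsilon^2/\delta^2}$. If $\epsilon/\delta\le c_\alpha$ is small enough, Lemma~\ref{tls} gives
\begin{equation}
\Big[\sum_{e\ {\rm selected}}g'_e\av{b_e}\Big]\ge T^{1/20}N .
\label{width}
\end{equation}

\subsection{Ordering of the longitudinal spin}

We now prove the bound on $X_{\rm L}$. Halve the sides of $\Lambda$ repeatedly, as evenly as possible. This gives partitions ${\cal P}_0,\dots,{\cal P}_{k_*}=\{\Lambda\}$, where the boxes of ${\cal P}_k$ have sides between $2^{k-1}L_0$ and $2^{k+2}L_0$. Let $n_k$ be their smallest volume. With $\gamma=(6-\alpha)/2>0$, put
\[
\lambda_k=\beta\,2^{-k(\alpha-3)},\qquad h_k=\lambda_kT^32^{-\gamma k},\qquad
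\lambda_*=\beta^{5/4},\qquad h_*=(\log\beta)^2 .
\]

Consider a block coupling of strength $\lambda_k$ on each ${\cal P}_k$, and a further one of strength $\lambda_*$ on ${\cal P}_0$. Their total variance on a pair $ij$ is at most
\[
C\beta^{5/4}L_0^{\alpha-3}(L_0+|i-j|)^{-\alpha}\le C\beta^{5/4+2/3}R^{\alpha-3}(R+|i-j|)^{-\alpha}\le\beta^2v_{ij}.
\]
They can therefore be split off as independent parts of the couplings $\beta\sqrt{v_{ij}}A^{zz}_{ij}$.

Let $\omega$ be all the disorder except these block couplings and the central couplings of the selected chains. Condition on $\omega$. Let $\pi$ be the Gibbs measure averaged over the remaining disorder, and let $K^{\rm phys}$ be the covariance of that disorder, placed at level $0$. The $\omega$-dependent part of $-\beta{\cal H}$ is the minimizing $\phi$, so $K^{\rm phys}$ describes the physical model. For it, $\Gamma=0$.

To work with finitely many configurations, replace the sphere by a finite approximation. The constants below do not depend on it. The resulting inequality (\ref{final}) involves only physical averages, which converge at fixed $L$ as the approximation is refined.

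Let ${\sf C}$ be the thermal covariance matrix of $(s_i)_{i\in\Lambda}$. Define three functions of $\omega$:
\[
\eta=\E\|{\sf C}\|/N,\qquad\mu=\frac1N\E\sum_eg'_eb_e,\qquad\vartheta=\frac1N\sum_e\sum_{i\in e}\pi(|s_i|<5/6).
\]
Sums over $e$ run over selected chains.

\emph{Descent through the scales.} Apply Lemma~\ref{step} for $k=k_*,\dots,0$, with strengths $\lambda_k$ and $h_k$. At $k=k_*$ use Lemma~\ref{lock}(a), which gives ${\cal E}\le C\eta^{1/2}$. At each later step the probe of strength $h_{k+1}$ is present, and (\ref{range}) gives
\[
n_kh_{k+1}\ge cL_0^3T^22^{\gamma k}\ge c\beta^{73}2^{\gamma k}.
\]
Lemmas~\ref{loc} and \ref{lock}(b) then give ${\cal E}\le C(\beta^{73}2^{\gamma k})^{-1/15}$. The errors are summable in $k$ because $\alpha<6$. After the step $k=0$ we have
\[
\Gamma\le C(\eta^{1/4}+T^{2.4}).
\]

Apply Lemma~\ref{step} once more on ${\cal P}_0$, with strengths $\lambda_*$ and $h_*$. This time use Lemma~\ref{loc} with the probe $h_0$, and Lemma~\ref{lock}(a). The resulting kernel $K$ contains a probe of strength $h_*$ and satisfies
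\[
\Gamma(K)\le C(\eta^{1/8}+T^{1.2}).
\]
A change of $b_e$ requires a change of $u_2$ or $u_3$. So Lemma~\ref{decode} gives
\begin{equation}
\sum_e\PP_K(b_e^1\ne b_e^2)\le CN(\eta^{1/8}+T^{1.2}+\vartheta).
\label{few}
\end{equation}

\emph{Lower bound on the flips.} First we show that
\begin{equation}
W(K)\le W(0)+C\beta N,
\label{Wup}
\end{equation}
where $W(0)$ is the entropy of $\pi$. The central couplings and the fields of the last lock are at level $0$. They raise $W$ by at most their expected maximum over $\sigma$, which is at most $(\beta\delta+\sqrt{2\lambda_*})N$. The other locks and the probes raise it by at most $CN(\sum_k\lambda_k+\sum_kh_k+h_*)\le C\beta N$, by (\ref{deriv}) and Lemma~\ref{lock}. No block coupling remains. This proves (\ref{Wup}).

Next let $K^b=\sum_eb_e^1b_e^2$, at level $0$, and let $t>0$. Couple $g'$ with $(b_e)$ as in the physical model, and then draw $\sigma$ from $\pi$ conditioned on $(b_e)$. Given $g'$, the mean entropy of $\sigma$ is at least $W(0)-N\log2$. The Gibbs variational principle, applied for every $\phi$, gives
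\[
W(t^2K^b)\ge W(0)+t\mu N-N\log2 .
\]
Also $W(K+t^2K^b)\ge W(t^2K^b)$. By concavity and (\ref{deriv}),
\[
t^2\sum_e\PP_K(b_e^1\ne b_e^2)\ge W(K+t^2K^b)-W(K)\ge N(t\mu-C\beta).
\]
Together with (\ref{few}), this gives
\begin{equation}
t\mu-C\beta\le Ct^2(\eta^{1/8}+T^{1.2}+\vartheta).
\label{final}
\end{equation}

\emph{Conclusion.} Average (\ref{final}) over $\omega$. We have $[\mu]\ge T^{1/20}$ by (\ref{width}), and $[\vartheta]\le T^2$ by Lemma~\ref{tls}. Choosing $t=2C\beta T^{-1/20}$ gives
\[
[\eta]^{1/8}+T^{1.2}+T^2\ge cT^{1.1}.
\]
For small $T$ this forces $[\eta]\ge T^9$. By (\ref{varC}), $X_{\rm L}\ge[\eta]^2\ge T^{18}$.

\subsection{Ordering of the chirality and of the transverse spin}

The rest of Theorem~\ref{main} follows from the next statement. It is a static form of the recoupling proposed in Ref.~\onlinecite{Kaw}.

\begin{proposition}\label{rec}
Fix $T$, $H$, $R$ and $\epsilon>0$. If one of $X_\chi$, $X_{\rm L}$, $X_{\rm T}$ tends to zero along a sequence $L\to\infty$, then all three do.
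\end{proposition}

\begin{proof}
Let $x=(x_1,x_2,x_3)$ be the spins on three consecutive collinear sites. Let $w$ and $w'$ be odd polynomials in $x$, each nonzero almost everywhere on $(S^2)^3$. Let $F$ be a spin component or a chirality at a uniformly random site. We claim that
\[
\av{w;F}\to0\quad\text{implies}\quad\av{w';F}\to0,
\]
both in probability. Applying the claim at each end of a two-point covariance, using translation invariance, and then using (\ref{varC}), proves the proposition.

With probability tending to one, $F$ does not involve the three sites. Let $\rho(x)$ be their Gibbs density, and put $f(x)=\av{F|x}-\av F$. In the system with the three sites removed, the fields on them have exponential moments whose disorder averages are bounded uniformly in $L$. Hence $\log\rho$ and $f$ are bounded in probability in $C^1$. Pass to a subsequential limit in law. Then $\rho>0$, both functions are continuous, and $\int\rho f=0$.

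Shifting the three internal matrices $A_{ab}$ by fixed amounts changes the disorder law by a density that is bounded in $L^2$, uniformly in $L$. The hypothesis therefore survives every such shift. In the limit, almost surely, for every $Q(x)=\sum_{a<b}x_a\cdot Q_{ab}x_b$,
\[
\iint\{w(x)-w(y)\}\{f(x)-f(y)\}\rho(x)\rho(y)e^{Q(x)+Q(y)}\,dx\,dy=0 .
\]
This holds first for rational $Q$, and then for all $Q$ by continuity. By uniqueness of Laplace transforms, the signed measure in this integral at $Q=0$ has zero image under the map
\[
(x,y)\mapsto(P_aP_b^{\sf T})_{a<b},
\]
where $P_a$ is the $3\times2$ matrix with columns $x_a,y_a$.

For almost every $(x,y)$, each $P_a$ has rank two and $x_1\cdot y_1\ne0$. Another point of the same fiber then has $P'_a=P_aO_a$, with $O_aO_b^{\sf T}=1$ for $a\ne b$. So the $O_a$ equal one orthogonal matrix. Since the columns of $P'_1$ are unit vectors, that matrix is a signed permutation. The fiber thus consists of $(\pm x,\pm y)$ and $(\pm y,\pm x)$. By continuity, for all $x,y$,
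\[
\sum_{\tau,\tau'=\pm}\rho(\tau x)\rho(\tau'y)\{w(\tau x)-w(\tau'y)\}\{f(\tau x)-f(\tau'y)\}=0 .
\]
Taking $y=x$ shows that $f$ is even. The identity then becomes
\[
\{f(x)-f(y)\}\{\bar w(x)-\bar w(y)\}=0,\qquad\bar w(x)=w(x)\frac{\rho(x)-\rho(-x)}{\rho(x)+\rho(-x)} .
\]
So $f$ or $\bar w$ is constant. If $f$ is constant, it is zero. If $\bar w$ is constant, it is zero, because the odd function $w$ vanishes somewhere; then $\rho$ is even. In both cases $\int w'f\rho=0$, which proves the claim.
\end{proof}

\section{The high-temperature phase and the phase diagram}

To conclude that there is a transition, we show that replica symmetry holds at high temperature. Results of this type for long-range SGs go back to Ref.~\onlinecite{FZ}. We give a short Kirkwood--Salsburg argument that includes the anisotropy and the field.

\begin{proposition}\label{high}
There is $T_1<\infty$, independent of $H$ and $R$, such that $X_\chi,X_{\rm L},X_{\rm T}\le CN^{-1/2}$ for $T\ge T_1$.
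\end{proposition}

\begin{proof}
Let $F$ be a spin component or a chirality, with support $I_0$. Let $P$ be the symmetric stochastic matrix proportional to $v_{ij}+\mathbf 1_{|i-j|=1}$. Put $u=\sum_{n\ge0}(P/2)^n\mathbf 1_{I_0}$. Then $u>0$, $Pu\le2u$ and $\sum_iu_i\le6$.

For a monomial $m$ in the components of the spins of a nonempty set $I$, put
\[
\psi(m)=[\av{m;F}^2],\qquad u(I)=\sum_{i\in I}u_i .
\]
Let $\Theta$ be the supremum of $\psi(m)e^{-|I|}/u(I)$ over all monomials, and over all models obtained by multiplying individual couplings by factors in $[0,1]$. It is finite at fixed $L$. If $I$ meets $I_0$, the ratio is at most $1$.

Otherwise choose $i\in I$ and switch off its couplings one at a time. Consider the coupling that multiplies $b=S_{i\mu}S_{j\nu}$. For a bounded coupling, differentiate in its amplitude. For a Gaussian coupling, differentiate in its variance. In each case the derivative of $\psi(m)$ is at most
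\[
C(\beta+\beta^2)\{\psi(m)+\psi(b)+\psi(b^2)+\psi(mb)+\psi(mb^2)\}.
\]
Indeed, the third and fourth cumulants that arise are combinations, with bounded coefficients, of the covariances of $F$ with these five monomials. Summing over $j$ and using $Pu\le2u$, the total change is at most $C(\beta+\beta^2)\Theta e^{|I|}u(I)$.

Once $i$ is decoupled it factors out, and $\psi(m)\le\Theta e^{|I|-1}u(I)$. Thus
\[
\Theta\le\max\{1,(e^{-1}+C\beta+C\beta^2)\Theta\},
\]
and $\Theta\le1$ for small $\beta$. Summing over the position of $m$ gives $[\tr{\sf C}^2]\le CN$ for the spin and for the chirality. Now apply (\ref{varC}).
\end{proof}

Define $T_g(H)$ as the supremum of the temperatures at which $\limsup_LX>0$. By Proposition~\ref{rec}, the chiral, longitudinal and transverse overlaps give the same value. Under the hypotheses of Theorem~\ref{main} on $\alpha,\delta,\epsilon$, and for every $R\ge T_0^{-25}$,
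\[
0<T_0\le T_g(H)\le T_1<\infty\qquad\text{for all }|H|\le H_0 .
\]
For $\alpha\le3.02$ this holds for every $R\ge1$, and RSB persists throughout $0<T\le T_0$. Since $H_0$ is arbitrary, the theorem applies to every field studied in Ref.~\onlinecite{IK}. This includes $H/J=3$, where no transition was seen at the simulated temperatures.

\section{Summary and discussion}

We have proved that a weakly anisotropic 3D Heisenberg SG has an RSB phase in a uniform field, with a common transition temperature for spin and chirality. The model differs from that of Ref.~\onlinecite{IK} by a perturbation whose variance per spin is arbitrarily small. In particular, every field at which that model might be paramagnetic down to zero temperature supports an RSB phase once a suitable weak tail is added.

The mechanism has two parts. Rare strongly anisotropic bonds produce two-level systems, which Lemma~\ref{tls} separates from spin waves. The long-range couplings then prevent these systems from fluctuating independently. The chirality inherits the order through Proposition~\ref{rec}. The proof does not require it to be the primary order parameter.

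Several questions remain open. The tail is essential to our argument, so the nearest-neighbor model and the borderline dipolar case $\alpha=6$ are not settled. For $\alpha>3.02$ we need a large range $R$, and at fixed $R$ we reach only the temperatures allowed by (\ref{range}). The Ising result of Ref.~\onlinecite{FPR} has no such restriction. Our $T_0$ is far below simulated temperatures, and we do not determine the shape of the phase boundary. Nor do we decide whether the breaking is of the one-step kind suggested in Ref.~\onlinecite{IK}.

\end{document}
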